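\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bs}{\blacksquare}

\title{Short Proofs of Upper Bounds on the Growth Constants of\\ Polyominoes and Polycubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polycube is a finite connected set of cells of~$\ZZ^d$, and a polyomino is a
polycube in the plane. Let~$\lambda_d$ be the exponential growth rate of the
number of $n$-cell polycubes. Barequet and Shalah proved that
$\lambda_2\le 4.5252$, $\lambda_3\le 9.3835$, and
$\lambda_d\le(2d-2)e+1/(2d-2)$, the first two by large computer enumerations.
We prove all three bounds by short inductions that can be checked by hand:
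\begin{itemize}
\item Deleting a maximal horizontal run of cells gives $\lambda_2\le 4.5238$.
      This one step replaces the system of neighborhood types with which Bui
      reached the same constant;
\item Deleting a single cell gives the bound for general~$d$, with no
      estimation of coefficients;
\item For $d=3$, the same deletion and four numerical inequalities give
      $\lambda_3\le 9.375$.
\end{itemize}
\end{abstract}

\section{Introduction}

We call the points of~$\ZZ^d$ \emph{cells}, and two cells at distance~1
\emph{neighbors}. A \emph{polycube} (a \emph{polyomino} if $d=2$) is a finite
nonempty connected set of cells. Let~$A_d(n)$ count the $n$-cell polycubes up
to translation. Klarner~\cite{Kl67} showed that
$\lambda_d=\lim_{n\to\infty}A_d(n)^{1/n}$ exists, and Madras~\cite{Ma99}
showed that $A_d(n+1)/A_d(n)$ tends to the same limit.

In the plane, it is known that $\lambda_2\ge4.0025$~\cite{BRS16}. Eden's upper
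bound of~6.75~\cite{Ed61} was lowered to about~4.65 by Klarner and
Rivest~\cite{KR73}. Barequet and Shalah~\cite{BS22} then proved that
\begin{equation}\label{eq:BS}
  \lambda_2\le4.5252,\qquad \lambda_3\le9.3835,\qquad
  \lambda_d\le(2d-2)e+\frac1{2d-2}\quad(d\ge2).
\end{equation}
Bui~\cite{Bu25b} gave a hand-checkable proof of $\lambda_2\le4.5238$, which is
the simplest earlier proof of the first inequality that we know. A
machine-checked extension of his method to 1,186 neighborhood types is reported
to give $\lambda_2\le4.29569$~\cite{Epi26}. For large~$d$, Georgakopoulos and
Panagiotis~\cite{GP21} obtained $\lambda_d\le(2d-5/2)e+O(1/\log d)$. We know of
no earlier proof of the bound on~$\lambda_3$ that avoids the computer.

The purpose of this paper is a simple proof of all of~\eqref{eq:BS}. The third
inequality is Theorem~\ref{thm:d}, and the first two follow from
Theorems~\ref{thm:2} and~\ref{thm:3}. The main new point is that, in the plane,
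straight rows of cells form a family of configurations that reproduces itself
when a maximal run is deleted. No other shapes have to be classified. Apart
from the existence of~$\lambda_d$, we use no result from the literature.

\section{Previous Works by Klarner and Rivest, Barequet and Shalah, and Bui}

Eden encoded a polyomino by recording, during a search, which neighbors of each
cell are occupied. Klarner and Rivest arranged the search so that an L-shaped
set of cells beside the current cell is always known already. This leaves five
possible steps, called \emph{twigs}. Better bounds come from listing all
consistent combinations of many steps. Barequet and Shalah designed twigs for
every~$d$. To bound $\lambda_2$ and~$\lambda_3$, they listed about
$2.4\cdot10^{13}$ and $1.8\cdot10^{10}$ combinations, respectively.

Bui~\cite{Bu25a,Bu25b} counts polyominoes with a prescribed pattern of occupied
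and forbidden cells. He cuts each of them into smaller polyominoes with such
patterns, and bounds the resulting convolution recurrences by exhibiting
numbers that satisfy the corresponding inequalities. Six patterns give~4.63.
About a dozen more, each with its own recurrence to derive, are needed
for~4.5238.

We take from Bui both the cutting into pieces and the use of a numerical
certificate. Keeping track of cells that are still to be tried, and of cells
that are excluded, is familiar from Redelmeier's algorithm~\cite{Re81}. Using
the length of a row as a parameter goes back to Temperley~\cite{Te56}, for
polyominoes whose rows are intervals. The saving of one neighbor at every turn
of the search is present in~\cite{KR73,BS22,GP21}.

\subsection{Mathematical Formulation}

Fix $x>0$, and give a set~$P$ of cells the \emph{weight}~$x^{|P|}$. Let~$V$ be
a finite set of cells. We call its cells \emph{free} and all other cells
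\emph{blocked}. For a set~$R$ of cells, called \emph{seeds}, let $Z(V,R)$ be
the total weight of all $P\subseteq V$ such that every connected component
of~$P$ contains a seed. The empty set is counted, and blocked seeds have no
effect. Write~$N(Q)$ for the set of all neighbors of cells of~$Q$.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(a)] Let $Q\subseteq D$ be finite sets of cells. The sets~$P$ counted by
  $Z(V,R)$ for which $P\cap D=Q$ have total weight at most
  $x^{|Q|}Z(V\setminus D,\,R\cup N(Q))$.
\item[(b)] If $R_1,\dots,R_s$ are disjoint and cover $R\cap V$, then
  $Z(V,R)\le\prod_{i} Z\bigl(V\setminus\bigcup_{j\ne i}R_j,\,R_i\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every component of $P\setminus Q$ is a component of~$P$ or contains a
neighbor of~$Q$.

(b) Give the cells of $P\cap R_i$ the color~$i$. Then, as long as possible,
give an uncolored cell of~$P$ the color of a colored neighbor. All of~$P$ gets
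colored. The $i$th color class is counted by the $i$th factor, and the classes
partition~$P$, so they determine it and their weights multiply to~$x^{|P|}$.
\end{proof}

Order the cells lexicographically, starting from the last coordinate, and
let~$H$ consist of the origin~$o$ and all larger cells.

\begin{observation}\label{ob:root}
If $Z(V,\{o\})\le K$ for some constant~$K$ and all finite $V\subset H$, then
$\lambda_d\le1/x$.
\end{observation}

Indeed, translate every $n$-cell polycube so that its smallest cell is~$o$, and
let~$V$ be the union of these translates. Then $A_d(n)x^n\le K$.

\section{Arbitrary Dimension}\label{sec:d}

\subsection{Deleting One Cell}

Let $Y(V,v)=Z(V,\{v\})-1$ be the total weight of the polycubes in~$V$ that
contain~$v$. It is~0 if~$v$ is blocked, so in the inductions below we may
assume that~$v$ is free.

\begin{lemma}\label{lem:cell}
Let $c_1,\dots,c_s$ be distinct free neighbors of~$v$. Obtain~$V_i$ from~$V$ by
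blocking~$v$ and all neighbors of $v,c_1,\dots,c_{i-1}$ other than~$c_i$. The
polycubes counted by $Y(V,v)$ that contain exactly these neighbors of~$v$ have
total weight at most $x\prod_i Y(V_i,c_i)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rules}(a) with $D=\{v\}\cup N(v)$ and
$Q=\{v,c_1,\dots,c_s\}$, and then part~(b) with
$R_i=N(c_i)\setminus\bigcup_{j<i}N(c_j)$. Adding~$c_i$ to a set counted by the
$i$th factor gives a polycube in~$V_i$, so this factor is at most
$Y(V_i,c_i)/x$.
\end{proof}

Call a cell \emph{spent} for the pair $(V,v)$ if it is blocked and has no free
neighbor other than~$v$. For $i=1,2,3$, the pair has \emph{type~$i$} if there
is a path $v,v_1,\dots,v_i$ whose $i$ steps are mutually orthogonal and in
which $v_1,\dots,v_i$ are spent. (A pair may have several types.) Given~$v_1$,
the neighbor~$f$ of~$v$ opposite to~$v_1$ is the \emph{front} neighbor, and the
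$2d-2$ neighbors other than $v_1$ and~$f$ are \emph{lateral}. For $V\subset H$,
the pair $(V,o)$ has type~1, with $v_1=(0,\dots,0,-1)$.

Let $(V,v)$ have type~1, and let~$S$ be a set of free lateral neighbors, listed
in any order. Apply Lemma~\ref{lem:cell} to this list, and also to this list
followed by~$f$ if~$f$ is free. It follows that the polycubes whose set of
lateral neighbors of~$v$ is~$S$ contribute at most
\begin{equation}\label{eq:step}
  x\,(1+Y_f)\prod_{c\in S}Y_c
\end{equation}
to $Y(V,v)$. Here~$Y_c$ is the value of~$Y$ on the pair that the lemma assigns
to~$c$, and $Y_f=0$ if~$f$ is blocked. We call these pairs \emph{children}. A
child has fewer free cells than~$V$. Its spent cells include~$v$, the earlier
cells of the list, and all cells that were spent for $(V,v)$.

\begin{observation}\label{ob:types}
\begin{enumerate}
\item[(a)] Every lateral child~$c$ has type~2, by the path $c,v,v_1$. The front
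  child has type~1. If $S\ne\emptyset$, it has type~2, by the path $f,v,c$ for
  any $c\in S$.
\item[(b)] If a pair has type~2 by the path $v,v_1,v_2$, then the lateral
  neighbor $v+v_2-v_1$ is blocked, since it is a neighbor of~$v_2$.
\end{enumerate}
\end{observation}

\subsection{General Value of $\bm d$}

\begin{theorem}\label{thm:d}
For all $d\ge2$ and $b>0$, we have
$\lambda_d\le\bigl((1+b)^{2d-2}+b^2\bigr)/b$. In particular,
$\lambda_d\le(2d-2)e+1/(2d-2)$.
\end{theorem}

\begin{proof}
Let $x=b/((1+b)^{2d-2}+b^2)$. We show by induction on~$|V|$ that $Y\le b+b^2$
for type~1 and $Y\le b$ for type~2. Suppose that~$v$ has~$\ell$ free lateral
neighbors. Summing~\eqref{eq:step} over~$S$ and using
Observation~\ref{ob:types}(a), we get
\[
  Y(V,v)\le x\Bigl(1+b+b^2+(1+b)\bigl((1+b)^\ell-1\bigr)\Bigr)
        =x\bigl((1+b)^{\ell+1}+b^2\bigr).
\]
For type~2 we have $\ell\le2d-3$, so this is at most~$b$. For type~1 we have
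$\ell\le2d-2$, so it is at most $(1+b)b$. Observation~\ref{ob:root} now gives
$\lambda_d\le1/x$. For the second claim take $b=1/(2d-2)$, so that
$(1+b)^{2d-2}<e$.
\end{proof}

The numerator is the weight polynomial of the twigs of~\cite{BS22}. Thus
optimizing~$b$ also recovers the bounds $\lambda_3\le9.8073$ and
$\lambda_4\le15.1284$ given there.

\section{Sharper Upper Bounds on $\bm{\lambda_2}$ and $\bm{\lambda_3}$}

\subsection{Two Dimensions}

\begin{theorem}\label{thm:2}
$\lambda_2\le4.5238$.
\end{theorem}

The proof does not use Section~\ref{sec:d}. Write $[a,b]$ for an interval of
integers, which is empty if $a>b$. The set of seeds $R=[1,k]\times\{0\}$ is a
\emph{$k$-row} if all cells of its \emph{floor} $[0,k+1]\times\{-1\}$ are
blocked. The row is \emph{closed} if $(0,0)$ is blocked too. We use the same
words for translated and reflected copies. Blocking further cells preserves
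both properties. A closed 1-row is a cell with the L-shaped context of Klarner
and Rivest.

\begin{lemma}\label{lem:rows}
Let $(t_j)_{j\ge0}$, $(p_j)_{j\ge0}$, and $(u_m)_{m\in\ZZ}$ be positive numbers
with $t_0=p_0=u_0=u_1=1$ and $u_{-m}=u_m$. Suppose that, for all $k\ge1$,
\begin{equation}\label{eq:system}
  \sum_{i\ge0}u_i\,t_{k+i}\le p_k,\qquad
  \sum_{j\ge0}t_j\,u_{k-j}\le u_{k+1},\qquad
  \sum_{j\ge0}p_j\,u_{k-j}\le t_k/x^k .
\end{equation}
Then $Z(V,R)\le t_k/x^k$ for every $k$-row~$R$, and $Z(V,R)\le u_{k+1}$ if~$R$
is closed.
\end{lemma}

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{cccccccccc}
       & A & A & A & A & A & A & A & A &        \\
\times &\bs&\bs&\bs&\bs&\bs&\bs&\bs&\bs& \times \\
       & B & B & * & * & * & * & C & C &
\end{array}
\hspace{2cm}
\begin{array}{ccccccc}
       & A & A &        &   &   &   \\
\times &\bs&\bs& \times & C & C &   \\
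   *   & * & * &   *    & * & * & *
\end{array}
\]
\caption{Deleting a run~($\bs$) with empty end cells~($\times$) above a
floor~($*$) leaves the rows $A$, $B$,~$C$. Left: $k=2$, $i=3$, $j=5$.
Right: $k=5$, $i=0$, $j=2$.}
\label{fig:run}
\end{figure}

\begin{proof}
We use induction on~$|V|$ and, for equal~$|V|$, on~$k$. For $k=0$ we have
$Z=1$. Let $k\ge1$, and consider the sets~$P$ counted by $Z(V,R)$.

If $(1,0)\notin P$, block this cell. The other seeds now form a closed
$(k-1)$-row, so these sets contribute at most~$u_k$.

Otherwise, let $Q=[1-i,j]\times\{0\}$, where $i\ge0$ and $j\ge1$, be the
maximal horizontal run of~$P$ through $(1,0)$. Apply Lemma~\ref{lem:rules}(a)
with $D=[-i,j+1]\times\{0\}$. Once~$D$ is blocked, the free cells of
$R\cup N(Q)$ are covered by three disjoint sets (see Figure~\ref{fig:run}):
\begin{itemize}
\item $A=[1-i,j]\times\{1\}$. This is an $(i+j)$-row with floor~$D$.
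\item $B=[1-i,-1]\times\{-1\}$. This is empty if $i\le1$. Otherwise it is an
  $(i-1)$-row with its floor in~$D$, closed by $(0,-1)$.
\item $C$, which is empty if $|k-j|\le1$, and otherwise is a closed row of
  length $|k-j|-1$. For $j\le k-2$, it is $[j+2,k]\times\{0\}$, which lies on
  the old floor and is closed by $(j+1,0)$. For $j\ge k+2$, it is
  $[k+2,j]\times\{-1\}$, which has its floor in~$D$ and is closed by
  $(k+1,-1)$.
\end{itemize}
The number of free cells has dropped. By Lemma~\ref{lem:rules}(b) and
induction, the sets~$P$ with the run~$Q$ contribute at most
$t_{i+j}\,u_i\,u_{k-j}$. Hence,
\[
  Z(V,R)\le u_k+\sum_{j\ge1}\sum_{i\ge0}u_i\,t_{i+j}\,u_{k-j}
        \le\sum_{j\ge0}p_j\,u_{k-j}\le t_k/x^k .
\]
If~$R$ is closed, only $i=0$ occurs, and so
$Z(V,R)\le\sum_{j\ge0}t_j\,u_{k-j}\le u_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
For $V\subset H$, the set~$\{o\}$ is a 1-row. By Observation~\ref{ob:root}, it
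suffices to satisfy~\eqref{eq:system} with $x=1/4.5238$. Put $r=0.329$ and
$\tau=1.488$, and take
\[
\begin{array}{llll}
  t_1=0.5804, & t_2=0.168, & t_j=0.056\,r^{j-3}   & (j\ge3),\\
  p_1=0.961,  & p_2=0.294, & p_j=0.0975\,r^{j-3}  & (j\ge3),\\
  u_2=1.961,  & u_3=2.836, & u_m=4.24\,\tau^{m-4} & (m\ge4).
\end{array}
\]
The tails of all three sums in~\eqref{eq:system} are multiples of the numbers
$w_m=\sum_{i\ge0}r^iu_{m-i}$. From $w_{-4}=4.24/(1-r\tau)$ and
$w_m=u_m+rw_{m-1}$ we get, successively,
\[
\begin{array}{c|ccccccc}
  m      & -4   & -3   & -2    & -1    & 0    & 1     & 2\\ \hline
  w_m\le & 8.31 & 5.57 & 3.794 & 2.249 & 1.74 & 1.573 & 2.48
\end{array}
\]
For $k\ge5$ we also have
\begin{equation}\label{eq:tail}
  u_{k-2}\le2.85\,\tau^{k-5}\qquad\text{and}\qquad w_{k-3}\le2.48\,\tau^{k-5},
\end{equation}
the latter by induction, since $2.85+2.48\,r<2.48\,\tau$.

For $k=1$, $k=2$, and $k\ge3$, the first sum in~\eqref{eq:system} equals,
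respectively,
\[
  t_1+t_2+t_3w_{-2}<0.961,\qquad t_2+t_3w_{-1}<0.294,\qquad
  t_kw_0<0.0975\,r^{k-3},
\]
as required. The second and third sums are
\[
  L_k=u_k+t_1u_{k-1}+t_2u_{k-2}+t_3w_{k-3},\qquad
  M_k=u_k+p_1u_{k-1}+p_2u_{k-2}+p_3w_{k-3}.
\]
Substitution gives the following table, whose last column
uses~\eqref{eq:tail} and $r/x>\tau$.
\[
\begin{array}{r|ccccr}
  k          & 1      & 2      & 3      & 4      & \multicolumn{1}{c}{k\ge5}\\ \hline
  L_k\le     & 1.9609 & 2.8354 & 4.2397 & 6.3036 & 9.3877\,\tau^{k-5}\\
  u_{k+1}\ge & 1.9610 & 2.8360 & 4.2400 & 6.3091 & 9.3879\,\tau^{k-5}\\ \hline
  M_k\le     & 2.6250 & 3.4353 & 5.1842 & 7.6953 & 11.4635\,\tau^{k-5}\\
  t_k/x^k\ge & 2.6256 & 3.4380 & 5.1843 & 7.7160 & 11.4840\,\tau^{k-5}
\end{array}
\]
Thus \eqref{eq:system} holds for every $k\ge1$.
\end{proof}

\subsection{Three Dimensions}

\begin{theorem}\label{thm:3}
$\lambda_3\le9.375$.
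\end{theorem}

\begin{proof}
We return to~\eqref{eq:step}. Say that a pair has \emph{type~4} if it has
type~1 with at most two free lateral neighbors. Let $x=1/9.375$ and
\[
  (y_1,y_2,y_3,y_4)=(0.473,\ 0.36,\ 0.35,\ 0.28).
\]
We show by induction on~$|V|$ that $Y\le y_i$ for type~$i$. By
Observation~\ref{ob:root}, this proves the theorem. We bound the contributions
to $Y(V,v)/x$ according to the size of~$S$. The set $S=\emptyset$ contributes
at most $1+y_1=1.473$.

\smallskip\noindent\emph{Sets with $|S|=1$.}
These contribute at most $(1+y_2)\sigma=1.36\,\sigma$, where~$\sigma$ bounds
the sum of~$Y_c$ over the free lateral neighbors~$c$. By
Observation~\ref{ob:types}(a), we may take $\sigma=4y_2$ for type~1 and
$\sigma=2y_2$ for type~4.

For type~2, choose coordinates with $v=o$, $v_1=(1,0,0)$, and $v_2=(1,1,0)$.
Then $(0,1,0)$ is blocked, and the children $c=(0,0,\pm1)$ have type~3 by the
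path $c,v,v_1,v_2$. So we may take $\sigma=y_2+2y_3$.

For type~3, let also $v_3=(1,1,1)$. The lateral neighbors $(1,0,1)$ and
$(0,1,1)$ of the child $(0,0,1)$ are neighbors of~$v_3$, and hence are blocked.
This child has type~4, so we may take $\sigma=y_2+y_3+y_4$.

\smallskip\noindent\emph{Sets $S=\{c_1,\dots,c_s\}$ with $s\ge2$.}
The front child has type~4, by Observation~\ref{ob:types}(b) applied to the
paths $f,v,c_1$ and $f,v,c_2$. Hence a set of two opposite neighbors
contributes at most $(1+y_4)y_2^2$. Any other~$S$ can be listed so that
$c_i-v$ is orthogonal to $c_{i-1}-v$ for all $i\ge2$. Each such~$c_i$ has
type~4, by the paths $c_i,v,v_1$ and $c_i,v,c_{i-1}$, so~$S$ contributes at
most $(1+y_4)y_2y_4^{s-1}$. If at most~$\ell$ lateral neighbors are free, the
sets with $s\ge2$ therefore contribute at most~$\mu_\ell$ in total, where
\begin{align*}
  \mu_2&=(1+y_4)\,y_2^2<0.166,\\
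  \mu_3&=(1+y_4)\,y_2\,(y_2+2y_4+y_4^2)<0.4601,\\
  \mu_4&=(1+y_4)\,y_2\,(2y_2+4y_4+4y_4^2+y_4^3)<1.0025.
\end{align*}

Adding the three contributions gives
$Y(V,v)/x\le1.473+1.36\,\sigma+\mu_\ell$:
\[
\begin{array}{c|cccl}
  \text{type } i & \ell & \sigma & Y/x\le & y_i/x\\ \hline
  1 & 4 & 1.44 & 4.4339 & 4.434375\\
  2 & 3 & 1.06 & 3.3747 & 3.375\\
  3 & 3 & 0.99 & 3.2795 & 3.28125\\
  4 & 2 & 0.72 & 2.6182 & 2.625
\end{array}
\]
In each line $Y\le y_i$, which completes the induction.
\end{proof}

\end{document}
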